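\documentclass[pra,aps,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Exact reentrant localization transitions in a quasiperiodic chain with metallic-mean hopping sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reentrant localization (RL) has been observed numerically in a chain that combines a staggered Aubry-Andr\'e-Harper potential with Fibonacci or bronze mean hopping. Recent proofs of RL concern other lattices and use an analytic dependence on the quasiperiodic phase, which such hopping lacks. In this work, we prove RL for this Hamiltonian. The result covers every metallic-mean sequence, every potential frequency locked to the sequence, every phase that is not a multiple of $\pi/2$, and every sufficiently weak nonzero hopping contrast. At each of uncountably many fillings, the Lyapunov exponent vanishes at exactly one potential strength in an explicit interval and is positive on both sides of it. We locate this transition in closed form to leading order. The recovered states are critical, with power-law bounded transfer matrices. A second result, valid for any nonzero contrast and any potential strength and phase, shows that the transfer matrices are unbounded at every energy. Reentrance in this chain therefore never restores Bloch-like states.
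\end{abstract}

\maketitle

\section{Introduction}

Uncorrelated disorder of any strength localizes a particle in one dimension~\cite{anderson}. Quasiperiodic lattices offer more possibilities. The Aubry-Andr\'e-Harper (AAH) chain has a metal-insulator transition at a finite potential strength~\cite{aubry}, whereas the Fibonacci chain is critical at every coupling~\cite{kkt}. When modulations compete, a stronger potential can even release states that it had already localized. This reentrant localization (RL) was found by Hiramoto and Kohmoto~\cite{hiramoto}, and later in interpolating Aubry-Andr\'e-Fibonacci chains~\cite{goblot,tabanelli} and dimerized chains~\cite{roy}.

Analytical results on RL are recent. Chang \emph{et al.}~\cite{chang} derived a recovery criterion for dimer chains and evaluated it numerically. Yildiz and Tanatar~\cite{yildiz} proved RL for weakly coupled dimers with a specially chosen potential, without locating the exact transition points. Wang \emph{et al.}~\cite{wang} certified alternating critical and localized regimes in a decorated chain with tunable spacer energies. In all three works the coefficients are analytic functions of a phase, so that Avila's global theory~\cite{avila} or an exact reduction is available.

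Karmakar, Ganguly, and Maiti~\cite{kgm} proposed a different route, with a staggered AAH potential and hopping integrals that follow the Fibonacci or bronze mean (BM) sequence. They identified RL from participation ratios of finite chains and interpreted the recovered states as extended. Here the hopping is a discontinuous function of the phase, so the global theory does not apply, and the potential destroys the closed trace map of Ref.~\cite{kkt}. To our knowledge, no proof of RL exists for this model or for any other chain with substitution hopping.

In this work, we prove that the Hamiltonian of Ref.~\cite{kgm} has sharp localized-critical-localized transitions in the infinite chain, for all metallic means at weak hopping contrast. We also exclude Bloch-like states for every nonzero contrast. The proofs adapt several known ideas: Kotani theory~\cite{kotani}, renormalization of pairs of transfer matrices and their square-integrable conjugacies~\cite{kkt,ak}, and the Lipschitz density of states of monotone potentials~\cite{jk}. The selection of sub-bands in Sec.~III\,E is in the spirit of the blenders of Bonatti and D\'iaz~\cite{bd}.

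Section II sets up the model and the tools. Section III states and proves the results, and Sec.~IV discusses their scope.

\section{Model and the method}

The Hamiltonian is
\begin{equation}
H=\sum_i t_i\left(c_i^\dagger c_{i+1}+c_{i+1}^\dagger c_i\right)+\sum_i(-1)^i\lambda\cos(2\pi bi+\phi)\,c_i^\dagger c_i .
\end{equation}
The hoppings $t_1,t_2,\dots$ follow the fixed point $w_1w_2\cdots$ of the inflation rule $S:A\to A^pB,\ B\to A$. The Fibonacci and BM sequences are $p=1$ and $p=3$. We set $t_A=1$ and $t_B=e^{\epsilon}$ with $\epsilon\neq0$, and define
\[
\sigma=\tfrac12\big(p+\sqrt{p^2+4}\big),\qquad \alpha=\frac1{1+\sigma}.
\]
Then $w_i=B$ exactly when $\{i\alpha\}\ge1-\alpha$, where braces denote the fractional part~\cite{lothaire}. Throughout, the potential is locked to the hopping:
\[
b\equiv m\alpha\pmod 1,\qquad m\in\mathbb Z\setminus\{0\}.
\]
Since $\sigma=p+1-p\alpha$ and $1/\sigma=\sigma-p$, this includes the four values $b=\sigma,1/\sigma,2\sigma,2/\sigma$ for which Ref.~\cite{kgm} reports RL.

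For a word $u$ with $n_A$ letters $A$ and $n_B$ letters $B$, let $|u|=n_A+n_B$, let $u_l$ be its prefix of length $l$, and put
\[
y(u)=\alpha n_A-(1-\alpha)n_B,\qquad \ell(u)=\sigma n_A+n_B=\bar\ell\,|u|+(\sigma-1)y(u),
\]
where $\bar\ell=\sigma(1-\alpha)+\alpha$. One has $y(Su)=-y(u)/\sigma$ and $\ell(Su)=\sigma\ell(u)$. If $6$ divides $n$, both $|S^nA|$ and $|S^nB|$ are odd.

Site $l+1$ is described by the point $(x_l,l\bmod2)$ of $\Omega=[-\alpha,1-\alpha)\times\mathbb Z_2$, where $x_l=y(w_1\cdots w_l)=\{(l+1)\alpha\}-\alpha$. The bond to the right of $(x,s)$ has the letter $L(x)=B$ if $x\ge1-2\alpha$, and $L(x)=A$ otherwise. The site energy is $\lambda\cos\theta(x,s)$, with
\[
\theta(x,s)=\phi+2\pi m(x+\alpha)+\pi(s+1).
\]
Each step adds $\alpha$ to $x$ modulo $1$ and $\omega=\pi+2\pi b$ to $\theta$ modulo $2\pi$. The vector $\Psi_i=(\psi_i,t_{i-1}\psi_{i-1})^{\mathsf T}$ is propagated by
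\[
T_L(x,s)=\begin{pmatrix}t_L^{-1}&0\\0&t_L\end{pmatrix}\begin{pmatrix}E-\lambda\cos\theta(x,s)&-1\\1&0\end{pmatrix}.
\]
For any word $u=L_1L_2\cdots$ and any real $x$ we define, with later factors on the left,
\begin{equation}
T_u(x,s)=\prod_{l<|u|}T_{L_{l+1}}\big(x+y(u_l),s+l\big).\label{word}
\end{equation}
Direct multiplication shows that the effect of exchanging two bonds is a triangular matrix:
\begin{equation}
T_{AB}T_{BA}^{-1}\ \text{ has eigenvalues } e^{\pm2\epsilon}\ \text{ for all }E,\lambda,x,s.\label{flip}
\end{equation}

Let $\gamma$ be the Lyapunov exponent per site, averaged over $\Omega$, and let $\cN$ be the integrated density of states, or filling. We call a spectral energy \emph{localized} if $\gamma>0$. We call it \emph{Bloch-like} if its transfer matrices are bounded, and \emph{critical} if they are unbounded but obey a power-law bound.

We use four standard facts.
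\begin{enumerate}
\item The Thouless formula~\cite{teschl}: $\gamma(E)=\int\ln|E-E'|\,d\cN(E')-\alpha\epsilon$ for real or complex $E$.
\item Oscillation theory~\cite{teschl}: along a continuous path of parameters, the change of $\pi\cN$ equals, up to a fixed sign, the change of the mean angle per site through which the transfer matrices turn a vector. Changes of basis that are continuous on a compact set of phases and parameters do not affect this change.
\item Koksma's inequality~\cite{kn}: for a rotation by a quadratic irrational, the sum of a function of bounded variation over $n$ consecutive points differs from $n$ times its mean by $O(\ln n)$.
\item Koml\'os's theorem~\cite{komlos}: a sequence bounded in $L^1$ has a subsequence whose arithmetic means converge almost everywhere to an integrable function, and the same holds for all its further subsequences.
\end{enumerate}

\section{Results and discussion}

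The first result needs no small parameter.

\begin{theorem}\label{t1}
For all $\epsilon\ne0$, $\lambda$, $\phi$, and every real $E$, one has $\gamma(E+i\eta)/\eta\to\infty$ as $\eta\downarrow0$. Consequently no energy is Bloch-like. Moreover, $\gamma(E)>0$ whenever $|\cN(E')-\cN(E)|\le C|E'-E|$ for all $E'$ near $E$.
\end{theorem}

Positivity of $\gamma$ at Lebesgue-almost every energy is known for discontinuous site potentials~\cite{dk}. We need a statement about every energy, because critical energies form a set of measure zero.

For the main result, fix an even integer $d\ge4$ and set
\[
k_*=\pi(1-\{db\}),\qquad \Delta_l=2\cos k_*-2\cos(k_*+l\omega).
\]
As $\omega/\pi$ is irrational, $\Delta_l$ vanishes only for $l=0$ and $l=d$. Define
\begin{equation}
\mathcal F=\frac{\cos k_*\,\sin(3\omega/2)}{4\sin(\omega/2)\prod_{j=\pm1,\pm2}\sin(k_*+j\omega/2)},\qquad
K_d=\frac{\sin d\phi}{2\pi\mathcal F\sin\omega\,\sin2\phi\;\Delta_1\cdots\Delta_{d-1}}.\label{K}
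\end{equation}
By irrationality, $\mathcal F$ is finite and nonzero.

\begin{theorem}\label{t2}
Fix $p$, $m$, $d$, an exponent $0<\kappa<1/2$, and a phase with $\sin2\phi\,\sin d\phi\ne0$. If $h>0$ is small enough and $h^{40d}\le|\epsilon|\le h^{20d}$, there are uncountably many fillings $\nu$ with the following properties.

(a) Among all pairs $(E,\lambda)$ with $h\le\lambda\le4h$ and $\cN(E,\lambda)=\nu$, exactly one pair $(E_c,\lambda_c)$ has $\gamma=0$. All the others have $\gamma>0$.

(b) This pair is critical. The transfer matrix across any $N$ consecutive sites has norm at most $CN^\kappa$, with $C$ independent of $N$ and of the position.

(c) One has $\lambda_c=2h\,[1+O(h^{1/2})]$ and
\begin{equation}
\nu-\{db\}=K_d\,(\lambda_c/2)^{d-2}\,[1+O(h^{1/2})].\label{line}
\end{equation}

(d) These $\nu$ lie in an open interval of fillings in which every state is localized both at $\lambda=h$ and at $\lambda=4h$.
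\end{theorem}

Every small $\epsilon\neq0$ admits a whole range of $h$. Every $\phi\notin\frac\pi2\mathbb Z$ admits $d=4$ or $d=6$.

The proof of Theorem~\ref{t2} inflates the transfer matrices repeatedly. Three quantities can grow in this process. The first is controlled by tuning $E$. The second, a drift $\delta$, causes localization and is controlled by tuning $\lambda$. The third arises because the staggering makes even and odd sites inequivalent. No continuous parameter is left for it, so we control it by the choice of sub-band at each scale.

\subsection{Absence of Bloch-like states}

\emph{Proof of Theorem~\ref{t1}.} Write $X_n=(x+n\alpha,s+n)$ for the orbit of $X\in\Omega$, and $T(X)$ for the one-site matrix at energy $E$. Suppose that $\gamma(E+i\eta)\le C\eta$ along a sequence $\eta\downarrow0$.

We first construct an invariant quadratic form. Let $\psi$ be the solution at $E+i\eta$ that decays to the right, and put
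\[
\mathcal J_n=\im(\bar\psi_nt_{n-1}\psi_{n-1})=\eta\sum_{l\ge n}|\psi_l|^2,\qquad Q_\eta(X_n)=\re(\Psi_n\Psi_n^\dagger)/\mathcal J_n .
\]
The matrix $Q_\eta$ is positive and has determinant one. We have $\mathcal J_{n+1}/\mathcal J_n=1-\eta|\psi_n|^2/\mathcal J_n$, and $\mathcal J_n$ decays at the rate $2\gamma(E+i\eta)$. Hence the mean of $|\psi_n|^2/\mathcal J_n$ is at most $2C$. Since $|\Psi_n|\le{\rm const}\,(|\psi_n|+|\psi_{n+1}|)$ and $\mathcal J_n\ge\mathcal J_{n+1}$, the family $Q_\eta$ is bounded in $L^1(\Omega)$. It also satisfies
\[
Q_\eta(X_1)-T(X)Q_\eta(X)T(X)^{\mathsf T}=O\big(\eta\,\tr Q_\eta(X)\,\tr Q_\eta(X_1)\big).
\]
Pass to a subsequence with $\eta_j\le j^{-5}$. By the Borel-Cantelli lemma, almost surely $\tr Q_{\eta_j}\le j^2$ for large $j$, so the right side tends to zero. Koml\'os's theorem gives $Q\in L^1$ with $Q(X_1)=TQT^{\mathsf T}$. Concavity of $\sqrt{\det}$ gives $\det Q\ge1$. By ergodicity $\det Q$ is constant, and we scale it to one. With $B=Q^{1/2}\in L^2$, each $B(X_1)^{-1}T(X)B(X)$ is a rotation.

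We now contradict Eq.~(\ref{flip}). Fix a small $\beta>0$ and let $X'=(x+\beta/n,s)$. The distance of $l\alpha$ from the integers is at least $c/|l|$. So for $X$ in a set of measure $\beta(n-1)/n$, the first $n$ bonds from $X$ and from $X'$ differ by a single exchange $AB\to BA$.

By the theorems of Lusin and Egorov, there is a compact set of measure greater than $1-\beta/10$ on which $B$ is continuous and the ergodic averages of $\|B\|^2$ converge uniformly. For large $n$ we can therefore choose such an $X$ with $X,X',X_n,X_n'$ all in this compact set.

Let $M$ be the $n$-site transfer matrix from $X$. Let $\tilde M$ have the bonds of $X'$ and the site energies of $X$. In the basis $B(X'_l)$, the $l$th factor of $\tilde M$ differs from a rotation by $O(\beta n^{-1}\|B(X'_l)\|\|B(X'_{l+1})\|)$. These errors sum to $O(\beta)$, with a constant independent of $\beta$. Thus
\[
M=B(X_n)RB(X)^{-1},\qquad \tilde M=B(X_n')\,[R'+O(\beta)]\,B(X')^{-1},
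\]
with rotations $R,R'$. Uniform continuity of $B$ gives $\tr(\tilde MM^{-1})\le2+O(\beta)+o(1)$ as $n\to\infty$. By Eq.~(\ref{flip}) this trace equals $2\cosh2\epsilon>2$, a contradiction for small $\beta$.

If the transfer matrices at $E$ were bounded, expansion in $\eta$ would give $\gamma(E+i\eta)=O(\eta)$. If $\cN$ is Lipschitz at $E$, the Thouless formula gives
\[
\gamma(E+i\eta)-\gamma(E)=\tfrac12\int\ln\Big[1+\frac{\eta^2}{(E'-E)^2}\Big]d\cN(E')=O(\eta),
\]
so $\gamma(E)$ cannot vanish. \eop

\subsection{One renormalization step}

In a complex basis the transfer matrices lie in $SU(1,1)$. We write $(\zeta,j)$ for the generator $\left(\begin{smallmatrix}i\zeta&j\\ \bar j&-i\zeta\end{smallmatrix}\right)$, and call $\zeta$ its rotation part and $j$ its mixing part. Its size is $|\zeta|+|j|$. Conjugation by $R_a=\exp(a,0)$ multiplies $j$ by $e^{2ia}$, and
\begin{equation}
[(0,z),(\zeta,j)]=\big(2\im(z\bar j),\,-2i\zeta z\big).\label{comm}
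\end{equation}

A \emph{state} consists of $C^2$ matrix functions
\[
M_L(x,s)=R_{a_L}\exp F_L(x,s),\qquad L=A,B,\quad |x|\le2,\quad s\in\mathbb Z_2,
\]
with small $F_L$. Overall signs are ignored, so $a=(a_A,a_B)$ is taken modulo $\pi\mathbb Z^2$. A \emph{physical state of generation $n$}, with $6\mid n$, consists of the blocks $T_{S^nL}(\sigma^{-n}x,s)$ written in a basis that depends smoothly on the phase $\theta$ and on the parity.

Define $M_u$ as in Eq.~(\ref{word}) and let $a(u)=n_Aa_A+n_Ba_B$. To first order in $F$,
\begin{equation}
M_u(x,s)=R_{a(u)}\exp\sum_{l<|u|}R_{a(u_l)}^{-1}\,F_{L_{l+1}}\big(x+y(u_l),s+l\big)\,R_{a(u_l)}.\label{first}
\end{equation}

\emph{Normalization.} Put $\chi_\pm(u)=(\pm1)^{|u|}e^{-2ia(u)}$. Consider the change of basis $M_L(x,s)\to C_{s+1}^{-1}M_L(x,s)C_s$ with
\[
C_s=\exp\big((-1)^s\upsilon,\ z^++(-1)^sz^-\big).
\]
To first order, it adds to the exponent of a block $u$ of odd length the term
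\begin{equation}
\big(2(-1)^s\upsilon,\ \ z^+[1-\chi_+(u)]+(-1)^sz^-[1-\chi_-(u)]\big).\label{gauge}
\end{equation}
Suppose $\sin2a_A\ne0$. By the implicit function theorem, a unique small change of this form, with a small adjustment of $a$, makes
\[
F_A(0,s)=0,\qquad F_B(0,s)=\big((-1)^sc^0,\ c^++(-1)^sc^-\big).
\]
We call such a state normalized.

\emph{The drift.} Let $f_L(x,s)=F_L(x,s)-F_L(0,s)$, with norm $\|f\|=\sup(|\partial_xf|+|\partial_x^2f|)$. With $f^{\rm rot}$ the rotation part, define
\begin{equation}
\delta(f)=\frac1{2\bar\ell}\sum_s\int_{-\alpha}^{1-\alpha}\partial_xf^{\rm rot}_{L(x)}(x,s)\,dx .
\end{equation}
The function $\mathbf e_L(x,s)=(\ell(L)x,0)$ has $\delta(\mathbf e)=1$. We write $f=\delta\,\mathbf e+\hat f$.

\emph{The bond exchange.} Let $J_s=M_{AB}M_{BA}^{-1}$, evaluated at $(1-2\alpha,s)$, so that both words end at $x=0$. Write
\[
\log J_s=\big(\zeta_0+(-1)^s\zeta,\ j^++(-1)^sj^-\big),\qquad Z=(\zeta,j^+,j^-).
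\]
At $f=0$, Eq.~(\ref{first}) gives, to first order,
\begin{equation}
\zeta_0=0,\qquad \zeta=-2c^0,\qquad j^\pm=c^\pm\,\frac{\chi_\pm(A)-1}{\chi_\pm(AB)}.\label{jc}
\end{equation}
Hence $(a,Z,f)$ are smooth coordinates on normalized states, and $\zeta_0=O(|Z|^2+\|f\|)$. For physical states, Eq.~(\ref{flip}) gives the exact relations
\begin{equation}
|j^+|^2+|j^-|^2-\zeta^2=\zeta_0^2+4\epsilon^2,\qquad \re(j^+\overline{j^-})=\zeta_0\zeta.\label{cone}
\end{equation}
With $I=\im(j^-\overline{j^+})$, we define a positive definite quadratic form and two cubic forms:
\[
W=\zeta^2+|j^+|^2+|j^-|^2+I,\qquad G_\pm=\pm2\zeta\,\big(4I+|j^\pm|^2\big).
\]

\emph{The angles.} Let $\mathbf y=(\alpha,\alpha-1)$, $\boldsymbol\ell=(\sigma,1)$, $a^+=(0,0)$, $a^-=(\pi/2,\pi/2)$, and $\bar\xi=\pi/(24\sigma)$. A state has \emph{type} $\tau=\pm$ if
\[
a\equiv a^\tau+\varsigma\,\mathbf y+\xi\,\boldsymbol\ell,\qquad \pi/6\le\alpha|\varsigma|\le\pi/3,\qquad |\xi|\le2\bar\xi .
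\]
These conditions imply $|\sin2a_A|\ge1/2$. The line $\mathbb R\boldsymbol\ell$ is dense in the torus, so there are arbitrarily large $\Lambda$ with
\[
\Lambda\boldsymbol\ell\equiv a^-+\varsigma_*\mathbf y,\qquad \pi/5\le\alpha\varsigma_*\le3\pi/10 .
\]

Fix such a $\Lambda$ and a multiple $P$ of $6$ with $(\Lambda+2\bar\xi)\sigma^{-P}\le\bar\xi/2$. The \emph{step with sign} $\iota=\pm1$ acts on states with $|\sigma^P\xi-\iota\Lambda|\le2\bar\xi$. It replaces $M_L(x,s)$ by $M_{S^PL}(\sigma^{-P}x,s)$ and then normalizes. It takes physical states to physical states. Primes will denote the new coordinates.

\begin{lemma}\label{l1}
Let $\vartheta>0$, choose $\Lambda$ large, and then choose $P$ large. Near $Z=f=0$ the step is a smooth map. It reverses the type and satisfies
\begin{align}
\xi'&=\sigma^P\xi-\iota\Lambda+O(|Z|^2+\|f\|),\qquad \varsigma'=\iota\varsigma_*+\sigma^{-P}\varsigma+O(|Z|^2+\|f\|),\label{s1}\\
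f'&=\mathsf Nf+O\big((|Z|+\|f\|)\|f\|\big),\qquad \|\mathsf Nf-\delta(f)\mathbf e\|\le\vartheta\|f\|,\label{s2}\\
Z'&=Z+O(|Z|^2+\|f\|),\label{s3}\\
W(Z')-W(Z)&=\mathcal A\,\big[G_\tau(Z)+o(1)|Z|^3\big]+O(|Z|^4+\|f\|),\qquad \mathcal A=-\frac{|S^PA|}{4\sigma^{P+1}\varsigma\xi}.\label{s4}
\end{align}
Here $\mathsf N$ is linear and depends smoothly on $a$, and $o(1)\to0$ as $P\to\infty$. The $O$ constants may depend on $\Lambda$ and $P$.
\end{lemma}

\emph{Proof.} The step is composed of fixed affine changes of $x$, products, exponentials and logarithms in the Banach algebra $C^2$, and a finite-dimensional implicit function. It is therefore smooth. Since $|S^PL|$ is odd,
\[
a(S^PL)\equiv a^\tau_L+\sigma^{-P}\varsigma\,y(L)+\sigma^P\xi\,\ell(L).
\]
By Eqs.~(\ref{first}) and (\ref{gauge}), neither $c^0,c^\pm$ nor the normalization changes the parity-even rotation part at first order. This proves Eq.~(\ref{s1}) and the reversal of type.

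States with $f=0$ keep $f=0$. The linear term in $f$ is
\[
\partial_x(\mathsf Nf)_L=\sigma^{-P}\sum_{l<|S^PL|}R_{a(u_l)}^{-1}\,\partial_xf_{w_{l+1}}(\sigma^{-P}x+x_l,s+l)\,R_{a(u_l)},\qquad u=S^PL .
\]
A second derivative brings another factor $\sigma^{-P}$. As $P\to\infty$, the triples $(x_l,\ l\bmod2,\ t=l/|u|)$ equidistribute in $\Omega\times[0,1]$. Also $\sigma^{-P}|u|\to\ell(L)/\bar\ell$, and
\[
e^{-2ia(u_l)}=\tau^l\,e^{-2i\varsigma x_l}\,e^{-2i\sigma^P\xi\,\ell(L)t}+o(1).
\]
The rotation part of the sum thus tends to $\ell(L)\delta(f)$. In the mixing part, the integral over $t$ contributes a factor at most of order $1/\Lambda$. Convergence is uniform for $\|f\|\le1$, because the functions $\partial_xf$ are equicontinuous. This proves Eq.~(\ref{s2}).

For even $P$, induction gives $S^P(AB)=vAB$ and $S^P(BA)=vBA$ with a common word $v$ of even length. Inflation therefore leaves $J_s$ exactly unchanged. Only the normalization acts, and $J_s'=C_s^{-1}J_sC_s$. This gives Eq.~(\ref{s3}).

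It remains to find $C_s$ to first order at $f=0$. Let $u=S^PA$, and define the following sums over the $l<|u|$ with $w_{l+1}=B$:
\[
D_\pm=\sum\chi_\pm(u_l),\qquad D_0=\sum(-1)^l .
\]
Equations~(\ref{first})--(\ref{jc}) give
\[
\upsilon=\tfrac14D_0\,\zeta,\qquad z^\pm=\frac{\chi_\pm(AB)\,D_\pm}{[\chi_\pm(A)-1][\chi_\pm(u)-1]}\,j^\pm .
\]
The denominators are bounded away from zero by the type conditions before and after the step. By equidistribution, $D_0$ and $D_{-\tau}$ are $o(|u|)$, whereas
\[
\frac{D_\tau}{|u|}=\int_{1-2\alpha}^{1-\alpha}e^{-2i\varsigma x}dx\int_0^1e^{-2i\sigma^{P+1}\xi t}dt+o(1)
=\frac{\chi_\tau(A)-1}{-2i\varsigma\,\chi_\tau(AB)}\cdot\frac{\chi_\tau(u)-1}{-2i\sigma^{P+1}\xi}+o(1).
\]
Hence $z^\tau=\mathcal Aj^\tau$ and $z^{-\tau}=\upsilon=0$, up to errors $o(1)|\mathcal A||Z|$. To this accuracy, Eq.~(\ref{comm}) gives the increments
\begin{align*}
\tau=+:&\quad \zeta'-\zeta=2\mathcal AI,\qquad j'^--j^-=2i\mathcal A\zeta j^+,\qquad j'^+=j^+,\\
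\tau=-:&\quad \zeta'-\zeta=-2\mathcal AI,\qquad j'^+-j^+=2i\mathcal A\zeta j^-,\qquad j'^-=j^-.
\end{align*}
In both cases $\zeta^2$ and $|j^+|^2+|j^-|^2$ each change by $4\tau\mathcal A\zeta I$, while $I$ changes by $2\tau\mathcal A\zeta|j^\tau|^2$. Their sum is Eq.~(\ref{s4}). \eop

The sign of $\mathcal A$ is that of $-\iota\varsigma$. We can thus choose it freely at every step.

\subsection{A dominant drift localizes}

\begin{lemma}\label{l2}
Suppose a physical state has $\delta\ne0$ and $\|\hat f\|\le|\delta|/10$, and that $\sup|F|$ is smaller than a constant depending only on $p$. Then $\gamma(E)>0$.
\end{lemma}

\emph{Proof.} We first show that $\cN$ is Lipschitz in $\phi$. Shifting $\phi$ by $2\pi mt$ is equivalent to keeping the potential and shifting the argument of $L(x)$ by $-t$. This alters a fraction at most $2|t|$ of the bonds, each by a perturbation of rank two. Hence
\begin{equation}
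|\cN(E,\phi+2\pi mt)-\cN(E,\phi)|\le4|t|\qquad\text{for all }E.\label{lip}
\end{equation}

Next, $M_L^{-1}\partial_xM_L$ differs from $(\ell(L)\delta,0)$ by less than $|\delta|/2$, and $\ell(L)\ge1$. A generator with $|\zeta|>|j|$ turns all directions in the same sense. So a shift $x\to x+t$ turns all directions in the same sense in every block.

For a state of generation $n$, this shift is the phase change $\phi\to\phi+c't$, where $c'=2\pi m\sigma^{-n}$. The strict monotonicity survives if we also change $E$ by $\pm ct$ with $c>0$ small. By oscillation theory, both functions $t\mapsto\cN(E\pm ct,\phi+c't)$ are then monotone, in the same sense, near $t=0$. Replacing $c'$ by $-c'$ if necessary, we get for small $t>0$
\[
\cN(E+ct,\phi-c't)\le\cN(E,\phi)\le\cN(E-ct,\phi+c't).
\]
With Eq.~(\ref{lip}), this shows that $\cN$ is Lipschitz at $E$. Theorem~\ref{t1} applies. \eop

We also need the relation between $\xi$ and the filling. Blocks of generation $n$ have mean length $\sigma^n$, and each turns a vector by $a_L+O(\sup|F|)$. The means of $y(L)$ and $\ell(L)$ over the letters are $0$ and $\bar\ell$. Therefore, on a connected set of parameters where the state has a given type and varies continuously,
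\begin{equation}
\pi\sigma^n\cN={\rm const}-\bar\ell\,\xi+O(\sup|F|).\label{fill}
\end{equation}

\subsection{The drift changes sign as the potential grows}

Write $\lambda=2hg$ with $1/2\le g\le2$. Choose a multiple $n_0$ of $6$ such that $q=\sigma^{n_0}$ is of order $h^{-4d}$.

\begin{lemma}\label{l3}
Under the hypotheses of Theorem~\ref{t2}, there is a wave number $k_0=k_*-\pi K_dh^{d-2}+O(h^{2d})$ with the following property. On the rectangle $|k-k_0|\le3\bar\xi\bar\ell/(2q)$, $1/2\le g\le2$, there is a smooth energy $E(k,g)$ with $\cN=1-k/\pi+O(\epsilon)$. At this energy the blocks of generation $n_0$ form a normalized physical state of type $+$, with
\begin{gather}
\xi=q(k-k_0)/\bar\ell+O(h),\qquad \varsigma=\varsigma_0+O(h),\qquad Z=O(h),\nonumber\\
\delta=c_*\epsilon h^2\,[\,g^2-g^d+O(h)\,],\qquad \hat f=O(\epsilon h^3).\label{init}
\end{gather}
Here $\pi/5\le\alpha\varsigma_0\le3\pi/10$, and $c_*\ne0$ is independent of $h$ and $\epsilon$. The errors in Eq.~(\ref{init}) also hold for first derivatives in $qk$ and $g$.
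\end{lemma}

\emph{Proof.} \emph{(i) An approximate Bloch wave at $\epsilon=0$.} Put $k=k_*+h^{d-2}\hat k$, with $\hat k$ near $-\pi K_d\ne0$, and $\varepsilon_l=2\cos(k+l\omega)$. We solve the finite system
\[
(E-\varepsilon_l)U_l=hg\,(U_{l-1}+U_{l+1}),\qquad -50d\le l\le51d,\qquad U_0=1,
\]
with $U_l=0$ outside this range. Only $l=0$ and $l=d$ are nearly resonant. The system is symmetric under $l\to d-l$ combined with $\hat k\to-\hat k$. Eliminating the other amplitudes therefore gives
\[
E-\varepsilon_0-\Sigma(E,k-k_*)=\mathsf t\,U_d,\qquad [E-\varepsilon_d-\Sigma(E,k_*-k)]\,U_d=\mathsf t .
\]
Here $\Sigma=O(h^2)$ and $\mathsf t=(hg)^d\prod_{0<l<d}(E-\varepsilon_l)^{-1}[1+O(h^2)]$ are analytic.

Substitute the first equation in the second, set $U_d=h^2\hat U$, and divide by $h^d$. Since $\varepsilon_0-\varepsilon_d=-4\sin k_*\sin(k-k_*)$, the implicit function theorem applies at $h=0$. It yields a real solution, analytic in $(h,g,\hat k)$, with
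\begin{gather*}
U_d=-\frac{h^2g^d}{4\hat k\sin k_*\,\Delta_1\cdots\Delta_{d-1}}+O(h^3),\qquad U_l=O\big(h^{|l|}+h^{2+|l-d|}\big),\\
U_{\pm1}=\frac{hg}{\Delta_{\pm1}}+O(h^2),\qquad U_{\pm2}=\frac{h^2g^2}{\Delta_{\pm1}\Delta_{\pm2}}+O(h^3).
\end{gather*}

Let $U(\theta)=\sum_lU_le^{il\theta}$. As basis we take $(U(\theta),e^{-ik}U(\theta-\omega))^{\mathsf T}$ and its complex conjugate, scaled by a positive factor so that the basis matrix $\Phi(\theta)$ has determinant $2i$. In this basis, up to $O(h^{50d})$,
\[
T_A=R_k,\qquad T_B=e^{\epsilon Y(\theta)}R_k,\qquad Y(\theta)=\Phi(\theta+\omega)^{-1}\,{\rm diag}(-1,1)\,\Phi(\theta+\omega).
\]
The basis is $O(h)$-close to that of the uniform chain, whose filling is $1-k/\pi$. This gives the formula for $\cN$.

The rotation part of $Y$ is $\Gamma=\re\Pi/\im\Pi$, where $\Pi(\theta)=e^{ik}U(\theta+\omega)\overline{U(\theta)}$. The current $\im\Pi$ is a trigonometric polynomial of fixed degree, invariant under $\theta\to\theta+\omega$ up to $O(h^{50d})$. It is therefore constant to that accuracy, and it equals $\sin k_*+O(h)$.

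\emph{(ii) Choice of $k_0$.} Let $q_1$ be twice a continued-fraction denominator of $\alpha$, of order $\sqrt q$. Within $O(q^{-1/2})$ of $k_*-\pi K_dh^{d-2}$ there is an interval, of length of order $q^{-1/2}$, on which $|\sin kq_1|\ge1/2$.

As $k$ crosses the middle half of this interval, the vector
\[
k\,(|S^{n_0}A|,|S^{n_0}B|)=\frac k{\bar\ell}\Big[q\,\boldsymbol\ell-\frac{\sigma-1}{q}\,\mathbf y\Big]
\]
travels a distance of order $\sqrt q$ along the dense direction $\boldsymbol\ell$. For small $h$ it therefore meets a point $\varsigma_0\mathbf y$ modulo $\pi\mathbb Z^2$, with $\varsigma_0$ in the stated range. This defines $k_0$. On the rectangle, $\hat k=-\pi K_d+O(h^{d+2})$.

\emph{(iii) The blocks.} Expand the blocks by Eq.~(\ref{first}). The remainder is $O(\epsilon^2q^2+qh^{50d})=O(\epsilon h^3)$, and the whole exponent is $O(\epsilon q)$. Normalization thus changes $f$ only by a relative amount $O(\epsilon q)$. This gives the formulas for $\xi$, $\varsigma$, and $Z$. It also gives $\partial_x^2f=O(\epsilon/q)+O(\epsilon h^3)$.

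At first order, the mixing part of $\partial_xf$ has the form $(\epsilon/q)\sum_lb_le^{-2ikl}$. Here $b_l$ is a piecewise Lipschitz function of $(x_l,l\bmod2)$. The number $q_1$ is even and $q_1\alpha$ is within $O(1/q_1)$ of an integer, so $\sum_l|b_{l+q_1}-b_l|=O(\sqrt q)$. Multiplying the sum by $1-e^{-2ikq_1}$ shows that all its partial sums are $O(\sqrt q)$. By Abel summation, the same is true of its derivative in $qk$. The mixing part is thus $O(\epsilon q^{-1/2})=O(\epsilon h^3)$.

The rotation part of $\partial_xf$ is evaluated by Koksma's inequality, applied to even and odd $l$ separately. We obtain $\hat f=O(\epsilon h^3)$ and
\begin{equation}
\delta=\frac{\epsilon}{2\bar\ell}\sum_s\big[\Gamma(\phi+\pi s)-\Gamma(\phi-\omega+\pi s)\big]+O(\epsilon h^3).\label{dG}
\end{equation}
The two arguments are the values of $\theta$ at the ends of the interval where $L(x)=B$. Derivatives in $g$ and $\hat k$ obey the same bounds, and $\partial\hat k/\partial(qk)=O(h^{3d+2})$.

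\emph{(iv) Evaluation.} With $s_l=\sin(k+l\omega)$,
\[
\re[\Pi(\phi)-\Pi(\phi-\omega)]=-2\sum_{l<l'}U_lU_{l'}(s_{l'}-s_l)\sin[(l'-l)\phi].
\]
The sum over $s$ in Eq.~(\ref{dG}) keeps only even $l'-l$. At order $h^2$ the contributing pairs are $(0,2)$, $(-1,1)$, $(-2,0)$, and $(0,d)$.

For the first three pairs, use $s_{l+2}-s_l=\varepsilon_{l+1}\sin\omega$ and the identity, at $k=k_*$,
\[
\frac{\varepsilon_1}{\Delta_1\Delta_2}+\frac{\varepsilon_0}{\Delta_1\Delta_{-1}}+\frac{\varepsilon_{-1}}{\Delta_{-1}\Delta_{-2}}=\mathcal F .
\]
The identity follows on inserting $\Delta_l=4\sin(k_*+l\omega/2)\sin(l\omega/2)$. For the last pair, $s_d-s_0=-2\sin k_*+O(h^2)$. Altogether,
\[
\delta=-\frac{2\epsilon h^2}{\bar\ell\sin k_*}\left[\mathcal F\sin\omega\,\sin2\phi\;g^2+\frac{\sin d\phi}{2\hat k\,\Delta_1\cdots\Delta_{d-1}}\,g^d+O(h)\right].
\]
Inserting $\hat k=-\pi K_d+O(h^{d+2})$ and Eq.~(\ref{K}) gives Eq.~(\ref{init}). \eop

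\subsection{The reentrant transition}

\emph{Proof of Theorem~\ref{t2}.} We fix constants in this order: $\vartheta$ small, $\Lambda$ large, $P$ large, $\mu$ small, $r$ small, and $h$ small. Below, $C_0$ depends only on $p$, while $C$ and the $O$ constants may also depend on $\Lambda$ and $P$. Set
\[
\rho_n=4^{-n}|\epsilon|h^{5/2}.
\]
For small $h$ we have $\rho_0\le\mu r^4$ and $|\epsilon|\le r^2$.

\emph{Step 1: families of states.} A \emph{sheet of order $n$} is a smooth family of normalized physical states of type $(-1)^n$, parametrized by $v=(\xi,\delta)$ in the box $|\xi|\le\bar\xi$, $|\delta|\le\rho_n$. With the norm $|dv|=\max(|d\xi|,\ \mu|d\delta|/\rho_n)$, we require
\begin{gather}
W\le3r^2,\qquad \|\hat f\|\le\rho_n/10,\label{g1}\\
|d\varsigma|\le|dv|,\qquad |dZ|\le r^{3/2}|dv|,\qquad \mu\|d\hat f\|/\rho_n\le|dv| .\label{g2}
\end{gather}
In particular, $Z$ varies by at most $r^{3/2}$ on a sheet, and $\varsigma$ has a fixed sign.

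The function $g^2-g^d$ has exactly one zero in $[1/2,2]$, and this zero is simple. By Lemma~\ref{l3}, the parameters with $|\xi|\le\bar\xi$ and $|\delta|\le\rho_0$ therefore form a set $\mathcal P_0$ that maps diffeomorphically onto a sheet of order $0$. On this set $g=1+O(h^{1/2})$ and $W=O(h^2)$.

\emph{Step 2: a sheet produces a sheet.} Apply the step with either sign to the part of a sheet where $|\sigma^P\xi-\iota\Lambda|\le2\bar\xi$. By Lemma~\ref{l1},
\[
(\xi',\ \delta'/\rho_{n+1})=(\sigma^P\xi-\iota\Lambda,\ 4\delta/\rho_n)+\big(O(r^2),\ \mathcal R\big),\qquad |\mathcal R|\le C_0\vartheta+Cr .
\]
The step is smooth, and its remainders vanish to the stated orders identically in $a$. Differentiating them and using Eq.~(\ref{g2}) gives
\begin{gather*}
|d\xi'-\sigma^Pd\xi|+|d\varsigma'-\sigma^{-P}d\varsigma|+|dZ'-dZ|\le Cr^2|dv|,\\
\mu\,\|df'-d\delta\,\mathbf e\|/\rho_{n+1}\le(C_0\vartheta+C\mu+Cr)\,|dv| .
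\end{gather*}

Thus $v\mapsto v'$ is an affine map that expands by at least $4$, plus a remainder with Lipschitz constant less than $1$. The affine map sends the domain onto $|\xi'|\le2\bar\xi$, $|\delta'|\le4\rho_{n+1}$. By the contraction principle, every point of the next box has exactly one preimage, and $|dv'|\ge3|dv|$.

The same estimates give Eq.~(\ref{g2}) on the image. On the whole domain of the step we also have
\begin{equation}
\|\hat f'\|\le(C_0\vartheta+Cr)\rho_n\le\rho_{n+1}/10 .\label{hat}
\end{equation}
So the image contains a sheet of order $n+1$, provided that $W\le3r^2$ persists.

\emph{Step 3: choice of the signs.} Consider the cone
\[
|j^+|^2+|j^-|^2=\zeta^2,\qquad \re(j^+\overline{j^-})=0 .
\]
On it, $|I|=|j^+||j^-|$, and $\zeta=0$ only at $Z=0$. If $G_+=G_-=0$ with $\zeta\neq0$, then $|j^+|^2=|j^-|^2=4|j^+||j^-|$, which forces $Z=0$. By compactness and homogeneity,
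\begin{equation}
|G_+|+|G_-|\ge c_1|Z|^3\label{ctrl}
\end{equation}
in a conic neighborhood of the cone, with an absolute constant $c_1>0$. By Eq.~(\ref{cone}), points of a sheet with $W\ge r^2$ lie in this neighborhood when $r$ is small.

We take the steps in pairs, starting at even $n$, so that both types occur in each pair. A single step changes $W$ by $O(r^3)$. If $\max W\le2r^2$ on the sheet, we choose both signs freely.

Otherwise $W\ge r^2$ on the whole sheet. Pick one value $Z_*$ on it, and choose each of the two signs so that $\mathcal AG_\tau(Z_*)\le0$. During these two steps $Z=Z_*+O(r^{3/2})$. Moreover, $|\mathcal A|$ is comparable to $|S^PA|/\Lambda$, with constants depending only on $p$. For large $P$, the $o(1)$ term in Eq.~(\ref{s4}) is therefore dominated by the bound (\ref{ctrl}). Along every orbit, the two steps change $W$ by at most
\[
-c_2r^3+O(r^{7/2})\le-c_2r^3/2,
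\]
where $c_2>0$ is independent of $r$.

It follows that $W\le2r^2+O(r^3)\le3r^2$ at all steps, and that the free case recurs infinitely often. We obtain uncountably many sign sequences, each with sheets of all orders.

\emph{Step 4: the critical point.} Fix one such sequence. Let $\mathcal P_n\subset\mathcal P_0$ be the preimage of the sheet of order $n$. These sets are nested, compact, and connected. Since $|dv'|\ge3|dv|$, they shrink to a single point. Call its energy, potential strength, and filling $E_c$, $\lambda_c$, and $\nu$. Lemma~\ref{l3} and Step 1 give part (c).

At the first step where two sign sequences differ, their values of $\xi$ differ by about $2\Lambda\sigma^{-P}\gg r$. By Eq.~(\ref{fill}), their fillings are distinct.

At $(E_c,\lambda_c)$, every block of every order has norm at most $e^{Cr}$ in its own basis. The bases of successive orders differ by matrices of norm at most $e^{Cr}$. Any segment of $N$ sites splits into boundedly many single sites and into blocks whose orders first rise and then fall. At most $2|S^PA|$ blocks of each order occur, and there are $O(1+\ln N)$ orders.

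The transfer matrix across the segment thus has norm at most $C'N^{Cr}$, with $C'$ independent of the segment. For small $r$ this is the bound in (b). It implies $\gamma=0$, and Theorem~\ref{t1} shows that the matrices are unbounded.

\emph{Step 5: localization on both sides.} Let $(E,\lambda)\ne(E_c,\lambda_c)$ have $\cN=\nu$ and $h\le\lambda\le4h$. The critical orbit lies in the domain of every step, so it always has $|\xi|\le\bar\xi/2$.

By Eq.~(\ref{fill}), the fillings at the two ends of the $k$ interval of Lemma~\ref{l3} lie on opposite sides of $\nu$. Since $\cN$ is monotone in energy, $E=E(k,g)$ for some $k$ in that interval. Equation~(\ref{fill}) also gives $|\xi|<\bar\xi$ there. If $|\delta|>\rho_0$, Lemma~\ref{l2} gives $\gamma>0$.

Otherwise the point belongs to $\mathcal P_n\setminus\mathcal P_{n+1}$ for some $n$. Apply Eq.~(\ref{fill}) on $\mathcal P_n$. The value of $\xi$ at order $n$ differs from that of the critical orbit by $O(r)$. The next step is therefore defined, and $|\xi'|\le\bar\xi/2+O(r)<\bar\xi$. The point can fail to lie in $\mathcal P_{n+1}$ only because $|\delta'|>\rho_{n+1}$. By Eq.~(\ref{hat}) and Lemma~\ref{l2}, $\gamma>0$. This proves (a).

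Finally, at $g=1/2$ and $g=2$ we have $|\delta|>\rho_0$ for every $k$ in the interval. Lemma~\ref{l2} and Eq.~(\ref{fill}) then give (d), for the interval of fillings $|\nu'-1+k_0/\pi|<\bar\xi\bar\ell/(\pi q)$. \eop

\medskip
The transition is continuous. Both ends of the energy interval with filling $\nu$ move continuously with $\lambda$, and $E_c$ is one of these ends because it lies in the spectrum. As $\gamma$ is upper semicontinuous, the localization length $1/\gamma$ diverges along this branch from both sides of $\lambda_c$.

At the transition, part (b) also controls the diagnostics used in Ref.~\cite{kgm}. Any solution normalized on $N$ consecutive sites has $\max|\psi_i|^2\le CN^{2\kappa-1}$. Its inverse participation ratio obeys the same bound, so its fractal dimension is at least $1-2\kappa$. Such a state can be hard to distinguish from an extended one in a finite chain.

Equation~(\ref{init}) identifies the mechanism. The drift makes the phase of a long block a monotone function of the internal coordinate $x$, and this localizes the states. It contains a nonresonant term of order $\lambda^2$ and a resonant term of order $\lambda^d/(\nu-\{db\})$. On one side of the filling $\{db\}$ the two terms have opposite signs, and they cancel along the curve~(\ref{line}). For any $\phi\notin\frac\pi2\mathbb Z$, the fillings $\{db\}$ with admissible $d$ are dense in $(0,1)$. As the contrast decreases, a single chain therefore shows RL in arbitrarily many parts of its spectrum.

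\section{Closing Remarks}

We have proved reentrant localization in the infinite chain with a staggered AAH potential and Fibonacci, BM, or any other metallic-mean hopping. The result holds for all locked frequencies $b\equiv m\alpha$, which supports the suggestion of Ref.~\cite{kgm} that further frequencies tied to the inflation rule produce RL. In contrast to the earlier proofs~\cite{yildiz,wang}, the argument handles discontinuous hopping. It shows that the transition at a given filling is unique within the stated range of $\lambda$, and it gives its position to leading order.

The scope of Theorem~\ref{t2} is limited in three ways. First, it requires weak hopping contrast, weak potential, and $\phi\notin\frac\pi2\mathbb Z$. It does not cover the values $t_B/t_A=2.5$ and $\phi=0$ used in the numerical study~\cite{kgm}. Second, each filling recovers at an isolated potential strength, and we do not show that a finite fraction of states recovers over a window. Third, localization here means a positive Lyapunov exponent; we have not proved pure point spectrum.

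Theorem~\ref{t1} does apply at the parameters of Ref.~\cite{kgm}, and it shows that the states recovered there cannot be Bloch-like. Whether they form a critical band remains open. The phase also deserves more attention than it has received, since the leading drift in Eq.~(\ref{dG}) vanishes identically when $\phi$ is a multiple of $\pi/2$.

\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958); E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{aubry} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{kkt} M. Kohmoto, L. P. Kadanoff, and C. Tang, Phys. Rev. Lett. \textbf{50}, 1870 (1983); S. Ostlund \emph{et al.}, \emph{ibid.} \textbf{50}, 1873 (1983).
\bibitem{hiramoto} H. Hiramoto and M. Kohmoto, Phys. Rev. Lett. \textbf{62}, 2714 (1989).
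\bibitem{goblot} V. Goblot \emph{et al.}, Nat. Phys. \textbf{16}, 832 (2020).
\bibitem{tabanelli} H. Tabanelli, C. Castelnovo, and A. \v{S}trkalj, Phys. Rev. B \textbf{110}, 184208 (2024).
\bibitem{roy} S. Roy, T. Mishra, B. Tanatar, and S. Basu, Phys. Rev. Lett. \textbf{126}, 106803 (2021).
\bibitem{chang} P.-J. Chang, Q. Lu, W. Yang, D. Ruan, and G.-L. Long, arXiv:2610.39961.
\bibitem{yildiz} T. Yildiz and B. Tanatar, arXiv:2611.18009.
\bibitem{wang} X. Wang, P.-J. Chang, D. Ruan, and G.-L. Long, arXiv:2611.23796.
\bibitem{avila} A. Avila, Acta Math. \textbf{215}, 1 (2015).
\bibitem{kgm} S. Karmakar, S. Ganguly, and S. K. Maiti, arXiv:2506.02716.
\bibitem{kotani} S. Kotani, in \emph{Stochastic Analysis}, edited by K. It\^o (North-Holland, Amsterdam, 1984), p. 225; B. Simon, Commun. Math. Phys. \textbf{89}, 227 (1983).
\bibitem{ak} A. Avila and R. Krikorian, Ann. Math. \textbf{164}, 911 (2006).
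\bibitem{jk} S. Jitomirskaya and I. Kachkovskiy, J. Eur. Math. Soc. \textbf{21}, 777 (2019).
\bibitem{bd} C. Bonatti and L. J. D\'iaz, Ann. Math. \textbf{143}, 357 (1996).
\bibitem{lothaire} M. Lothaire, \emph{Algebraic Combinatorics on Words} (Cambridge University Press, Cambridge, 2002), Chap. 2.
\bibitem{teschl} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices} (AMS, Providence, 2000), Chaps. 4 and 5.
\bibitem{kn} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences} (Wiley, New York, 1974), Chap. 2.
\bibitem{komlos} J. Koml\'os, Acta Math. Acad. Sci. Hungar. \textbf{18}, 217 (1967).
\bibitem{dk} D. Damanik and R. Killip, Math. Res. Lett. \textbf{12}, 187 (2005).
\end{thebibliography}

\end{document}
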